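\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\ov}{\overline}
\newcommand{\oN}{\overline N}
\newcommand{\oA}{\overline A}
\newcommand{\hc}{\widehat c_1}
\newcommand{\hch}{\widehat{\mathrm{ch}}_2}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Reider's Theorem for Arithmetic Surfaces}
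\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Reider's theorem on every regular arithmetic surface. It bounds from below the minimal slope of the lattice of adjoint sections vanishing on a finite subscheme $Z$, in terms of a self-intersection number and the heights of curves. The main terms have the same constants as over the complex numbers. The error is explicit and depends only on the genus and the degree. As a consequence, we obtain an effective criterion for sections over $Z$ to lift to global sections of small norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N$ be a nef line bundle on a smooth complex projective surface $S$, and let $Z\subset S$ be a subscheme of finite length $\ell(Z)$. Reider's theorem \cite{Rei}, as extended by Beltrametti and Sommese \cite{BS}, implies that every section of $\omega_S\otimes N$ over $Z$ lifts to $S$, provided that:

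\medskip

$\bullet$ $N^2>4\,\ell(Z)$, and

\medskip

$\bullet$ $N\cdot C\ge 2\,\ell(Z\cap C)$ for every curve $C\subset S$.

\medskip

Now let $X$ be a regular projective arithmetic surface over the integers of a number field $K$, and let $\oN$ be a Hermitian line bundle on $X$. Both conditions make sense in Arakelov theory if we put:
$$\ell(Z):=\frac{\log\# H^0(\cO_Z)}{[K:\bQ]}.$$
The conclusion one wants is that sections over $Z$ lift to sections of \emph{small norm}. This is a question about the lattice:
$$\Gamma_Z:=H^0(X,\omega\otimes N\otimes\cI_Z)$$
with its natural $L^2$ norm, where $\omega$ is the relative dualizing sheaf. The role of the vanishing of $H^1$ is played by a lower bound for the \emph{minimal slope} $\mu_{\min}(\Gamma_Z)$. Such a bound says that no quotient of the lattice is too sparse.

\medskip

In this paper we show that the two conditions suffice. Suppose that the generic fiber has genus $g$, that $\oN$ is nef of degree $d>0$ on it, and that $\oN^2\ge4\ell(Z)$ and $\oN\cdot C\ge2\ell(Z\cap C)$ for all curves $C\subset X$. Then:
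$$\mu_{\min}(\Gamma_Z)\ \ge\ -\frac12\log\frac{2e(g+d-1)}{d}.$$
The right side does not involve the field, the bad fibers, the metric, the height of $X_K$ or the scheme $Z$. For $d\ge g$ it is greater than $-1.2$. In fact Theorem \ref{main} gives a one-parameter family of such criteria, in which the constant $2$ may be lowered toward $1$ at the cost of raising the constant $4$.

\medskip

The mechanism is already visible on $\bP^1_\bZ$, in the sequence:
$$0\to\cO\to\cO(1)^{\oplus2}\to\cO(2)\to0.$$
With the Fubini--Study metrics, the middle term has second Chern number $\frac12$, although the sum of the outer terms has second Chern number zero. The difference is half the squared norm of the extension class. By duality, that class is a linear form on $H^0(\omega(2))$. In general, a sparse quotient $V$ of $\Gamma_Z$ gives an extension:
$$0\to V\otimes\cO_X\to E\to\cI_Z\otimes N\to0$$
whose Chern numbers violate the arithmetic Bogomolov inequality. We will see that the violation has to come from a subsheaf of rank one, and this subsheaf produces a curve on which the second condition fails.

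\medskip

The closest earlier result is Soul\'e's vanishing theorem \cite{Sou94} (see also \cite{Sou04}). It concerns the case $Z=\emptyset$, and uses extensions of rank two to bound the norm of a single class in $H^1(X,N^{-1})$. The idea of reading this norm from a Bott--Chern term is his. The Bogomolov inequality on arithmetic surfaces is due to Miyaoka, Moriwaki \cite{Mor94} and Soul\'e, and Moriwaki studied the destabilizing subsheaves in \cite{Mor94b}. We combine it with the Hodge index theorem in the twisted form that underlies Bridgeland stability on complex surfaces, where Arcara and Bertram used it to prove vanishing for ideal sheaves \cite[Corollary 2.1 and Proposition 4.1]{AB}.

For nonempty $Z$, the general results that we know of are asymptotic. They rest on Zhang's Nakai--Moishezon theorem \cite{Zha} and apply to sufficiently high powers of a fixed bundle; see \cite{Cha}. For a closed point of $\bP^1_\bZ$, a lemma of Konyagin gives a dichotomy of the same flavor as ours, in terms of Mahler measure (see \cite[\S2]{BV}). We know of no earlier numerical criterion of Reider's type on a general arithmetic surface. Our use of extensions of all ranks gives something new even when $Z=\emptyset$, since passing from single classes to slopes by Minkowski's theorem loses a term of order $\log(g+d)$.

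\medskip

The results are confined to relative dimension one and to $L^2$ norms. We do not construct a stability condition on a category of Hermitian complexes, and we do not know whether the dependence of the error on $g/d$ is necessary.

\section{Hermitian Sheaves on an Arithmetic Surface}

We begin by fixing normalizations and collecting the results that we will quote. Let $n=[K:\bQ]$, and let $\pi:X\to\Spec\cO_K$ be flat and projective. We assume that $X$ is regular of dimension two and that $X_K$ is geometrically connected of genus $g$. The letter $\sigma$ runs over the $n$ complex embeddings of $K$. Metrics are smooth and invariant under complex conjugation.

\medskip

\noindent{\bf Convention:} All arithmetic degrees and intersection numbers are divided by $n$. Likewise $\ell(T)=\frac1n\log\#H^0(T)$ for a sheaf $T$ of finite length.

\medskip

A \emph{lattice} $\ov V$ is a projective $\cO_K$-module of finite rank with a Hermitian norm for each $\sigma$. Its slope is $\mu(\ov V)=\widehat{\deg}(\ov V)/\rk(V)$. We need the following standard facts (see \cite[Appendix A]{Bos}):

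\medskip

$\bullet$ The slopes of nonzero sublattices have a maximum $\mu_{\max}(\ov V)$. It is unchanged by finite extensions of $K$, when degrees are normalized over each field as above.

\medskip

$\bullet$ The slopes of nonzero quotient lattices have a minimum $\mu_{\min}(\ov V)$. A quotient that attains it is semistable, meaning that its slope equals its $\mu_{\max}$.

\medskip

$\bullet$ Multiplying all norms by $t>0$ subtracts $\log t$ from all slopes.

\medskip

A \emph{curve} $C\subset X$ is an integral closed subscheme of dimension one. We write $\deg C$ for the degree of $C_K$, which is zero exactly when $C$ is vertical. For a Hermitian line bundle $\ov L$ we put $\ov L\cdot C=\widehat\deg(\ov L|_C)$. Both notations extend linearly to divisors. If $s$ is a nonzero section of a second Hermitian line bundle $\ov M$, then:
\begin{equation}\label{prod}
\ov M\cdot\ov L=\ov L\cdot\operatorname{div}(s)-\frac1n\sum_\sigma\int_{X_\sigma}\log\|s\|\;c_1(\ov L).
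\end{equation}
For real $u$, let $\ov L(u)$ be $\ov L$ with its norm multiplied by $e^{-u}$. Thus:
$$\ov L(u)\cdot C=\ov L\cdot C+u\deg C\quad\text{and}\quad \ov L(u)\cdot\ov M=\ov L\cdot\ov M+u\deg M_K.$$

\begin{defi}
$\ov L$ is \emph{semipositive} if its curvature forms are nonnegative. It is \emph{nef} if, in addition, $\ov L\cdot C\ge0$ for every curve $C$.
\end{defi}

A \emph{Hermitian sheaf} $\ov E$ is a torsion-free coherent sheaf on $X$ with metrics on the vector bundles $E_\sigma$. Since $X$ is regular, locally free resolutions give it arithmetic characteristic classes \cite{GS90,GS92}. We write $\hc(\ov E)$ for its determinant and $\hch(\ov E)$ for the degree of its second Chern character. These have the following properties:

\medskip

$\bullet$ The double dual $E^{**}$ is locally free, and $\hch(\ov E)=\hch(\ov E^{**})-\ell(E^{**}/E)$.

\medskip

$\bullet$ $\hch(\ov L)=\ov L^2/2$ for a line bundle, and $\hch(\pi^*\ov V)=0$ for a lattice.

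\medskip

$\bullet$ Let $0\to F\to E\to G\to0$ be an exact sequence of torsion-free sheaves, with the metrics induced from $\ov E$. Then $\hc$ is additive, and:
\begin{equation}\label{BC}
\hch(\ov E)=\hch(\ov F)+\hch(\ov G)-\frac1{2n}\sum_\sigma\|\beta_\sigma\|^2.
\end{equation}
Here $\beta_\sigma$ is the $\Hom(G_\sigma,F_\sigma)$-valued $(0,1)$-form obtained by applying $\bar\partial$ to the orthogonal splitting. If $\beta_\sigma=b\,d\bar z$ locally, and $|b|$ is the Hilbert--Schmidt norm, then:
$$\|\beta_\sigma\|^2=\frac i{2\pi}\int_{X_\sigma}|b|^2\,dz\wedge d\bar z.$$
Formula \eqref{BC} is the usual evaluation of the second Bott--Chern form (see \cite{Sou94,Tam}).

\medskip

We will use three theorems from arithmetic intersection theory.

\begin{thm2}[Hodge Index \cite{Fal,Hri,Mor96}]
If $\ov L$ is a Hermitian line bundle with $\deg L_K=0$, then $\ov L^2\le0$.
\end{thm2}

\begin{thm2}[Bogomolov Inequality \cite{Mor94,Sou94}]
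If $\ov E$ is a Hermitian vector bundle on $X$ which is semistable on the geometric generic fiber, then:
$$\hch(\ov E)\le\frac{\hc(\ov E)^2}{2\rk(E)}.$$
\end{thm2}

\begin{thm2}[{Positivity \cite{Zha}, \cite[Proposition 2.3]{Mor00}}]
If $\ov L$ and $\ov M$ are nef, then $\ov L\cdot\ov M\ge0$.
\end{thm2}

From now on $\oN$ is a Hermitian line bundle with $d:=\deg N_K>0$. The first two theorems combine to give:

\begin{cor}\label{twisted}
Let $\ov G$ be a Hermitian sheaf of rank $r$ such that $G_K$ is semistable of slope $\theta d$. Then:
$$\hch(\ov G)\le\theta\,\hc(\ov G)\cdot\oN-\frac{r\theta^2}2\,\oN^2-\ell(G^{**}/G).$$
\end{cor}

\begin{proof}
The rational class $\hc(\ov G)-r\theta\oN$ has degree zero on $X_K$, so its square is at most zero. That is:
$$\hc(\ov G)^2\le2r\theta\,\hc(\ov G)\cdot\oN-r^2\theta^2\,\oN^2.$$
Semistability is preserved by extension of the base field, so we may apply the Bogomolov inequality to $\ov G^{**}$ and substitute this bound.
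\end{proof}

\section{Quotient Lattices and Extensions}

Fix a zero-dimensional subscheme $Z\subset X$, possibly empty. The module $\Gamma_Z$ has rank:
$$h:=g+d-1.$$
We make it a lattice as follows. If $s\in H^0(X_\sigma,\omega\otimes N)$ is locally $f\,dz$, with $f$ a section of $N$, then:
$$\|s\|_\sigma^2:=\frac i{2\pi}\int_{X_\sigma}\|f\|^2\,dz\wedge d\bar z.$$
No metric on $X_\sigma$ is needed for this. For a map $\phi:\Gamma_Z\to V$ to a lattice $\ov V$, we write $\|\phi\|^2$ for the average over $\sigma$ of the squared Hilbert--Schmidt norms of the maps $\phi_\sigma$.

\medskip

The module $H^1_Z:=H^1(X,\omega\otimes N\otimes\cI_Z)$ is finite, because $d>0$. Grothendieck duality for $\pi$ gives an exact sequence:
\begin{equation}\label{dual}
0\to\Ext^1_{\cO_K}(H^1_Z,V)\to\Ext^1_X(\cI_Z\otimes N,\pi^*V)\to\Hom_{\cO_K}(\Gamma_Z,V)\to0.
\end{equation}
So each extension:
$$(*)\qquad 0\to\pi^*V\to E\to\cI_Z\otimes N\to0$$
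determines a map $\phi:\Gamma_Z\to V$, and every map arises in this way.

\begin{lem}\label{metric}
There is a metric on $E$ that induces the given metrics on $\pi^*V$ and $N$, and satisfies:
$$\hch(\ov E)=\frac12\oN^2-\ell(Z)-\frac12\|\phi\|^2.$$
\end{lem}

\begin{proof}
On $X_\sigma$, Serre duality pairs a section $s$ with an $N^{-1}$-valued $(0,1)$-form $\beta$ by $\pm\frac1{2\pi i}\int s\wedge\beta$. Let $s_1,\dots,s_h$ be an orthonormal basis of sections. Conjugating $s_j$ by means of the metric of $N$, and multiplying by a constant of modulus one, gives an $N^{-1}$-valued $(0,1)$-form $\beta_j$. The $\beta_j$ are orthonormal and represent the dual basis. The class of $(*)$ is therefore represented by:
$$\beta_\sigma=\sum_j\beta_j\otimes\phi_\sigma(s_j),\quad\text{with}\quad\|\beta_\sigma\|^2=\sum_j\|\phi_\sigma(s_j)\|^2.$$
There is a smooth splitting of $(*)$ on $X_\sigma$ whose $\bar\partial$ is $\beta_\sigma$. It is unique because $H^0(X_\sigma,N^{-1})=0$, and hence compatible with complex conjugation. Declare it to be orthogonal, and apply \eqref{BC}.
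\end{proof}

For the rest of this section we assume that $\oN$ is nef and $V\ne0$. We give $E$ the metric of Lemma \ref{metric}, and we put $\nu:=\mu_{\max}(\ov V)$.

\begin{lem}\label{sub}
Let $F\subset E$ be a saturated subsheaf with nonzero image in $N$. Write the image as $\cI_W\otimes N(-D)$, where $D\ge0$ is a divisor and $W$ is finite. Then:
$$\hc(\ov F)\cdot\oN\le\oN^2-\oN\cdot D+(\rk(F)-1)\,d\nu.$$
\end{lem}

\begin{proof}
Give $N(-D)$ the quotient metric from $\ov F$. The projection $E\to N$ does not increase norms, so neither does the inclusion $N(-D)\to N$. Since $\oN$ is semipositive, \eqref{prod} gives:
$$\ov{N(-D)}\cdot\oN\le\oN^2-\oN\cdot D.$$
Let $F'=F\cap\pi^*V$, of rank $p=\rk(F)-1$. It remains to prove that $\hc(\ov{F'})\cdot\oN\le pd\nu$, and we may assume $p>0$. The sheaf $F'$ is saturated in $\pi^*V$. It is therefore locally free, and it is a subbundle away from finitely many closed points. Put $\ov L=(\det\ov{F'})^{-1}$. We claim that $\ov L(p\nu)$ is nef:

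\medskip

$\bullet$ Each $F'_\sigma$ is a subbundle of a trivial bundle with constant metric, so $\ov L$ is semipositive.

\medskip

$\bullet$ If $C$ is vertical, then $F'|_C$ maps generically injectively to a trivial bundle. Hence $\ov L\cdot C\ge0$.

\medskip

$\bullet$ If $C$ is horizontal, with normalization $\Spec\cO_{K'}$, then the pullback of $F'$ embeds isometrically in $V\otimes\cO_{K'}$. Its slope is thus at most $\nu$, which says that $\ov L\cdot C\ge-p\nu\deg C$.

\medskip

\noindent By the positivity theorem, $0\le\ov L(p\nu)\cdot\oN=-\hc(\ov{F'})\cdot\oN+pd\nu$.
\end{proof}

Now saturate the Harder--Narasimhan filtration of $E_K$ to get a filtration:
$$0=E_0\subset E_1\subset\cdots\subset E_k=E.$$
Let $G_i=E_i/E_{i-1}$ have rank $r_i$ and generic slope $\theta_id$. The bundle $E_K$ has degree $d$, and it is an extension of semistable bundles of nonnegative slope. So:
$$\theta_1>\cdots>\theta_k\ge0\quad\text{and}\quad\sum_i r_i\theta_i=1.$$
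We set $\theta_{k+1}=0$. Since $\theta_1>0$, the sheaf $E_1$ is not contained in $\pi^*V$. Write its image in $N$ as $\cI_W\otimes N(-D)$.

\begin{pro}\label{key}
The number:
$$\Delta:=\frac{\oN^2}2\Big(1-2\theta_1+\sum_ir_i\theta_i^2\Big)+(\theta_1-\theta_2)\,\oN\cdot D-\ell(Z)+\ell(E_1^{**}/E_1)$$
satisfies:
$$\Delta\le\frac12\|\phi\|^2+(1-\theta_1)\,d\nu.$$
\end{pro}

\begin{proof}
Give each $G_i$ the induced metric. By \eqref{BC} we have $\hch(\ov E)\le\sum\hch(\ov G_i)$. Corollary \ref{twisted} then gives:
$$\hch(\ov E)\le\sum_i\theta_i\,\hc(\ov G_i)\cdot\oN-\frac{\oN^2}2\sum_ir_i\theta_i^2-\ell(E_1^{**}/E_1).$$
We sum the first term by parts and apply Lemma \ref{sub} to each $E_i$. Since $\oN$ is nef, we may discard the divisor term when $i\ge2$. Using $\sum(\theta_i-\theta_{i+1})\rk(E_i)=\sum r_i\theta_i=1$, we get:
\begin{align*}
\sum_i\theta_i\,\hc(\ov G_i)\cdot\oN&=\sum_i(\theta_i-\theta_{i+1})\,\hc(\ov E_i)\cdot\oN\\
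&\le\theta_1\oN^2-(\theta_1-\theta_2)\,\oN\cdot D+(1-\theta_1)\,d\nu.
\end{align*}
Now substitute the value of $\hch(\ov E)$ from Lemma \ref{metric}.
\end{proof}

\begin{rem}
The number $\Delta$ does not depend on the metric of $V$. We are therefore free to rescale that metric so as to minimize the right side.
\end{rem}

When $E_1$ has rank one, we can say more.

\begin{lem}\label{rankone}
If $r_1=1$, then:
$$\ell(Z)-\ell(E_1^{**}/E_1)\le\ell(Z\cap D)\quad\text{and}\quad\rk(\phi)\le\deg D=(1-\theta_1)d.$$
\end{lem}

\begin{proof}
In this case $E_1\cong\cI_W\otimes N(-D)$, so $\ell(E_1^{**}/E_1)=\ell(W)$ and $\deg D=(1-\theta_1)d$. Let $Z'$ be the residual scheme, with ideal $(\cI_Z:\cO(-D))$. The sequence:
$$0\to\cO_{Z'}(-D)\to\cO_Z\to\cO_{Z\cap D}\to0$$
is exact, and $Z'\subset W$ because $\cI_W(-D)\subset\cI_Z$. This proves the first inequality.

On $X_K$, the pullback of $(*)$ to $N(-D)$ splits. By functoriality of duality, $\phi_K$ vanishes on $H^0(X_K,\omega\otimes N(-D))$. This subspace has codimension at most $\deg D$, which proves the second.
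\end{proof}

\section{The Vanishing Theorem}

Fix a real number $\alpha$ with $1<\alpha\le2$, and put:
$$\kappa:=\frac{\alpha^2}{\alpha-1}\ge4.$$
Reider's constants are $(\alpha,\kappa)=(2,4)$.

\begin{defi}
The \emph{excess} of $\oN$ over $Z$ is:
$$\varepsilon(\oN,Z):=\min\left\{\frac{\oN^2-\kappa\,\ell(Z)}{2d},\ \ \inf_C\frac{\oN\cdot C-\alpha\,\ell(Z\cap C)}{\deg C}\right\},$$
where $C$ runs over the horizontal curves.
\end{defi}

The excess is finite, since the heights $\oN\cdot C/\deg C$ are bounded below when $d>0$. If $h>0$, we also put:
$$\gamma:=\frac12\log\frac{2eh}d.$$
The only case with $h=0$ is $(g,d)=(0,1)$, and there $\Gamma_Z=0$.

\begin{thm}\label{main}
Let $\oN$ be a semipositive Hermitian line bundle of generic degree $d>0$, and let $Z\subset X$ be a zero-dimensional subscheme. Suppose that $\oN\cdot C\ge\alpha\,\ell(Z\cap C)$ for every vertical curve $C$.

\medskip

{\rm(a)} If $h>0$, then $\mu_{\min}(\Gamma_Z)\ge\varepsilon(\oN,Z)-\gamma$.

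\medskip

{\rm(b)} If $N$ has positive degree on every vertical curve, then $H^1_Z=0$.
\end{thm}

\begin{proof}
Replacing $\oN$ by $\oN(u)$ adds $u$ to both sides of (a) and does not affect the hypotheses. So we may assume that $\varepsilon(\oN,Z)=0$. Then:
\begin{equation}\label{hyp}
\oN^2\ge\kappa\,\ell(Z)\quad\text{and}\quad\oN\cdot D\ge\alpha\,\ell(Z\cap D)
\end{equation}
whenever $D$ is a curve. In particular $\oN$ is nef. The second inequality extends to all effective divisors $D$. Indeed, for elements $f_1,f_2$ of a finite ring $R$, the exact sequence $R/f_2\to R/f_1f_2\to R/f_1\to0$ shows that $\ell(Z\cap D)$ is subadditive in $D$.

\medskip

\noindent{\bf Step 1:} Every extension $(*)$ with $V\neq0$ has $\Delta\ge0$.

\medskip

If $r_1\ge2$, then:
$$1-2\theta_1+\sum r_i\theta_i^2\ge1-2\theta_1+2\theta_1^2\ge\frac12,$$
and so $\Delta\ge\oN^2/4-\ell(Z)\ge0$.

If $r_1=1$, put $y=\ell(Z\cap D)$, $v=1-\theta_1$ and $w=\theta_2$. By \eqref{hyp} we have $\oN^2\ge\kappa y$ and $\oN\cdot D\ge\alpha y$. Together with Lemma \ref{rankone}, this gives:
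\begin{align*}
\Delta&\ge y\left(\frac\kappa2(v^2+w^2)+\alpha(1-v-w)-1\right)\\
&=\frac{\kappa y}2\left(\Big(v-\frac\alpha\kappa\Big)^2+\Big(w-\frac\alpha\kappa\Big)^2\right)\ge0,
\end{align*}
where the equality uses $\alpha^2/\kappa=\alpha-1$.

\medskip

\noindent{\bf Step 2:} Proof of (a).

\medskip

Let $\phi:\Gamma_Z\to V$ be a quotient of minimal slope $\mu$, and let $r$ be its rank. By \eqref{dual}, it comes from an extension $(*)$. Give $V$ the quotient norm multiplied by $t>0$. Since the quotient is semistable:
$$\nu=\mu-\log t\quad\text{and}\quad\|\phi\|^2=rt^2.$$
Put $\delta=(1-\theta_1)d$. We claim that $\delta>0$ and $r/\delta\le2h/d$.

If $r_1\ge2$, then $\theta_1\le\frac12$, so $\delta\ge d/2$, while $r\le h$. If $r_1=1$, then $r\le\delta$ by Lemma \ref{rankone}, while $1\le2h/d$ because $h\ge\max(1,d-1)$. This proves the claim.

Step 1 and Proposition \ref{key} now say that:
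$$0\le\frac{rt^2}2+\delta(\mu-\log t)\quad\text{for all }t>0.$$
Taking $t^2=\delta/r$, we obtain:
$$\mu\ge-\frac12-\frac12\log\frac r\delta\ge-\gamma.$$

\medskip

\noindent{\bf Step 3:} Proof of (b).

\medskip

Suppose that $H^1_Z\ne0$. By \eqref{dual} there is a non-split extension $(*)$ with $V=\cO_K$ and $\phi=0$. Then $E_K\cong\cO\oplus N_K$, so $r_1=1$, $\theta_1=1$, $\theta_2=0$, and $D$ is vertical. Proposition \ref{key} reads $\Delta\le0$. With Lemma \ref{rankone}, this gives:
$$\oN\cdot D\le\ell(Z)-\ell(W)\le\ell(Z\cap D).$$
If $D\ne0$, then $\oN\cdot D$ is positive, and this contradicts \eqref{hyp} because $\alpha>1$. So $D=0$. But then $\cI_W\subset\cI_Z$ and $\ell(W)\le\ell(Z)$, which forces $W=Z$. Thus $E_1$ splits the extension, a contradiction.
\end{proof}

Taking $\alpha=2$, we recover the familiar dichotomy.

\begin{cor}\label{reider}
Suppose that $\oN$ is nef, that $h>0$ and that $\oN^2\ge4\ell(Z)$. Then either $\mu_{\min}(\Gamma_Z)\ge-\gamma$, or there is a curve $C\subset X$ meeting $Z$ with:
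$$\oN\cdot C<2\,\ell(Z\cap C).$$
\end{cor}

\begin{ex}
Let $Z$ be defined by $\mathfrak m_x^j$ for a closed point $x$. Then $\ell(Z)=\binom{j+1}2\ell(x)$ and $\ell(Z\cap C)\le j\mult_x(C)\,\ell(x)$. So for nef $\oN$, the first alternative holds as soon as:
$$\oN^2\ge2j(j+1)\,\ell(x)\quad\text{and}\quad\frac{\oN\cdot C}{\mult_x(C)}\ge2j\,\ell(x)\ \text{ for all curves }C\ni x.$$
This is the arithmetic counterpart of the criterion for separating jets by Seshadri constants.
\end{ex}

\section{Small Sections}

To pass from slopes to sections, regard $H^0(X,\omega\otimes N)$ as a Euclidean $\bZ$-lattice of rank $nh$, with $\|s\|^2=\sum_\sigma\|s\|_\sigma^2$. We use the following result.

\begin{thm2}[Transference \cite{Ban}]
For a Euclidean lattice of rank $R$, the product of the covering radius and the length of a shortest nonzero dual vector is at most $R/2$.
\end{thm2}

Let $\delta_K=|\mathrm{disc}(K)|^{1/n}$ be the root discriminant of $K$.

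\begin{pro}\label{small}
Assume the hypotheses of both parts of Theorem \ref{main}, and put:
$$\rho:=\sqrt n\;\delta_K\,h\;e^{\gamma-\varepsilon(\oN,Z)}.$$
Then every section of $\omega\otimes N$ over $Z$ lifts to a global section of norm at most $\rho/2$. Moreover, $\Gamma_Z$ is generated as a group by sections of norm at most $\rho$.
\end{pro}

\begin{proof}
Let $\mathfrak d$ be the different of $K$. The trace identifies the $\bZ$-dual of $\Gamma_Z$ with $\Hom_{\cO_K}(\Gamma_Z,\mathfrak d^{-1})$, with squared norm $\sum_\sigma\|\psi\|_\sigma^2$. A nonzero $\psi$ embeds a rank one quotient of $\Gamma_Z$ in $\mathfrak d^{-1}$, which has degree $\log\delta_K$. Hence:
$$\mu_{\min}(\Gamma_Z)\le\log\delta_K+\frac1n\sum_\sigma\log\|\psi\|_\sigma.$$
By Theorem \ref{main}(a) and the inequality of arithmetic and geometric means:
$$\|\psi\|\ge\sqrt n\;\delta_K^{-1}e^{\varepsilon(\oN,Z)-\gamma}.$$
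So the covering radius of $\Gamma_Z$ is at most $\rho/2$.

By Theorem \ref{main}(b), the lifts of a section over $Z$ form a nonempty coset of $\Gamma_Z$, and the first claim follows. For the second, the closed balls of radius $\rho/2$ about lattice points cover the segment from $0$ to any lattice point. The two ends are therefore joined by a chain of lattice points with steps of length at most $\rho$.
\end{proof}

For the rest of this section, let $\oA$ be semipositive, of generic degree $a>0$ and of positive degree on all vertical curves. Assume that:
$$\oA\cdot C\ge\eta\deg C$$
for some $\eta>0$ and all horizontal curves $C$. Then $\oA(-\eta)$ is nef, so $\oA^2\ge2a\eta$ by the positivity theorem. It follows that $\varepsilon(\oA^{\otimes m},\emptyset)\ge m\eta$, and we get a bound in the style of Fujita's conjecture.

\begin{cor}
For every $m\ge1$ with $h=g+ma-1>0$:
$$\mu_{\min}\big(H^0(X,\omega\otimes A^{\otimes m})\big)\ge m\eta-\frac12\log\frac{2eh}{ma}.$$
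If the right side exceeds $\log(\sqrt n\,\delta_Kh)$, then this group is generated by sections of norm less than $1$.
\end{cor}

\begin{rem}
Up to the value of the constants, the second statement also follows from Soul\'e's rank two method, since it uses only quotients of rank one.
\end{rem}

Passing from $\Gamma_\emptyset$ to $\Gamma_Z$ lowers the minimal slope by at most $\ell(Z)$. So the case $Z=\emptyset$ controls subschemes for which $\ell(Z)$ is at most linear in $m$. Theorem \ref{main} reaches the quadratic range, as the next statement illustrates.

\begin{cor}
There is a constant $c$, depending on $X$ and $\oA$, with the following property. Let $\mathfrak p$ be a prime of $\cO_K$ of norm $q\ge c$. Then for all but at most $\sqrt q$ of the points $x\in X(\cO_K/\mathfrak p)$, and for all $m\ge c\sqrt{\log q}$, every element of the fiber of $\omega\otimes A^{\otimes m}$ at $x$ is the value of a section of norm less than $1$.
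\end{cor}

\begin{proof}
All implied constants depend only on $X$ and $\oA$. Let $T\ge1$. We first count the horizontal curves with $\oA\cdot C\le T$. Such a curve is the closure of an algebraic point $P$ of degree at most $T/\eta$ over $K$.

Fix a nonconstant function $f$ on $X_K$. Since $A_K$ is ample and heights for $\oA$ are at least $\eta$, the Weil height of $f(P)$ is $O(\oA\cdot C/\deg C)$. So $f(P)$ is either $\infty$ or a root of an integer polynomial of degree $O(T)$ with coefficients of size $e^{O(T)}$. There are thus $e^{O(T^2)}$ such curves, and each has $O(T)$ points over $\mathfrak p$.

Take $T=c'\sqrt{\log q}$ with $c'$ small, and take $q$ large. Then these curves contain at most $\sqrt q$ points over $\mathfrak p$. Let $x$ be any other point of $X(\cO_K/\mathfrak p)$. We apply Proposition \ref{small} with $Z=x$, $\oN=\oA^{\otimes m}$ and $\alpha=2$, noting that $\ell(x)\le\log q$:

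\medskip

$\bullet$ The condition on vertical curves holds for $m\ge2$.

\medskip

$\bullet$ If $mT\ge4\log q$, then $2\ell(x\cap C)\le\frac m2\oA\cdot C$ for every horizontal curve $C$.

\medskip

$\bullet$ If $m^2a\eta\ge4\log q$, then $(\oN^2-4\ell(x))/2d\ge m\eta/2$.

\medskip

\noindent So for $c$ large we have $\varepsilon(\oN,x)\ge m\eta/2$, and hence $\rho=O(me^{-m\eta/2})<1$.
\end{proof}

\section{The Projective Line}

We finish with an example which shows that the constants $4$ and $2$ cannot both be lowered. Let $X=\bP^1_\bZ$, and let $\oN=\cO(2)$ with the Fubini--Study metric. Then:
$$d=2,\qquad h=1,\qquad\oN^2=2,\qquad\gamma=\tfrac12.$$
The bundle $\omega\otimes N$ is trivial, and its generator has squared norm:
$$\frac i{2\pi}\int\frac{dz\wedge d\bar z}{(1+|z|^2)^2}=1.$$
For an integer $j\ge1$, put $q=j^2+1$, and let $Z$ be the common zero scheme of:
$$f_1=x_1-jx_0\quad\text{and}\quad f_2=x_0+jx_1.$$
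Then $Z\cong\Spec(\bZ/q)$ and $\Gamma_Z=q\bZ$, so that:
$$\ell(Z)=\log q\quad\text{and}\quad\mu_{\min}(\Gamma_Z)=-\log q.$$

\medskip

\noindent{\bf Vertical curves:} The fiber $C$ over a prime $p$ has $\oN\cdot C=2\log p$ and $\ell(Z\cap C)\le\log p$. So Theorem \ref{main} applies with $\alpha=2$.

\medskip

\noindent{\bf Horizontal curves:} Both $f_1$ and $f_2$ have sup norm $\sqrt q$. At least one of them does not vanish on a given horizontal curve $C$. Computing $\oN\cdot C$ with that section gives:
$$\oN\cdot C-2\,\ell(Z\cap C)\ge-\deg C\cdot\log q.$$

\medskip

Since $(\oN^2-4\ell(Z))/2d=\frac12-\log q$, we have $\varepsilon(\oN,Z)\ge-\log q$. The bound of Theorem \ref{main} is therefore within $\frac12$ of the true value, for every $j$.

Now suppose that $4$ and $2$ in the definition of the excess were replaced by $4\lambda$ and $2\lambda$, for a fixed $\lambda$ with $0<\lambda<1$. Since $\oN$ is nef, the same inequalities show that the new excess would be at least $-\lambda\log q$. This exceeds $\mu_{\min}(\Gamma_Z)$ by $(1-\lambda)\log q$, which is unbounded. So the theorem would fail, whatever function of $g$ and $d$ were used as the error term.

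\begin{thebibliography}{Mor94b}

\bibitem[AB]{AB} D. Arcara and A. Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces} (with an appendix by M. Lieblich), J. Eur. Math. Soc. 15 (2013), 1--38.

\bibitem[Ban]{Ban} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993), 625--635.

\bibitem[BS]{BS} M. Beltrametti and A. Sommese, \emph{Zero cycles and $k$th order embeddings of smooth projective surfaces}, in Problems in the Theory of Surfaces and their Classification, Sympos. Math. XXXII, Academic Press, 1991.

\bibitem[Bos]{Bos} J.-B. Bost, \emph{P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres}, S\'eminaire Bourbaki, Exp. 795, Ast\'erisque 237 (1996), 115--161.

\bibitem[BV]{BV} E. Breuillard and P. Varj\'u, \emph{Cut-off phenomenon for the $ax+b$ Markov chain over a finite field}, arXiv:1909.09053.

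\bibitem[Cha]{Cha} F. Charles, \emph{Arithmetic ampleness and an arithmetic Bertini theorem}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem[Fal]{Fal} G. Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math. 119 (1984), 387--424.

\bibitem[GS90]{GS90} H. Gillet and C. Soul\'e, \emph{Characteristic classes for algebraic vector bundles with Hermitian metric, I, II}, Ann. of Math. 131 (1990), 163--238.

\bibitem[GS92]{GS92} H. Gillet and C. Soul\'e, \emph{An arithmetic Riemann--Roch theorem}, Invent. Math. 110 (1992), 473--543.

\bibitem[Hri]{Hri} P. Hriljac, \emph{Heights and Arakelov's intersection theory}, Amer. J. Math. 107 (1985), 23--38.

\bibitem[Mor94]{Mor94} A. Moriwaki, \emph{Inequality of Bogomolov--Gieseker type on arithmetic surfaces}, Duke Math. J. 74 (1994), 713--761.

\bibitem[Mor94b]{Mor94b} A. Moriwaki, \emph{Bogomolov unstability on arithmetic surfaces}, Math. Res. Lett. 1 (1994), 601--611.

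\bibitem[Mor96]{Mor96} A. Moriwaki, \emph{Hodge index theorem for arithmetic cycles of codimension one}, Math. Res. Lett. 3 (1996), 173--183.

\bibitem[Mor00]{Mor00} A. Moriwaki, \emph{Arithmetic height functions over finitely generated fields}, Invent. Math. 140 (2000), 101--142.

\bibitem[Rei]{Rei} I. Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.

\bibitem[Sou94]{Sou94} C. Soul\'e, \emph{A vanishing theorem on arithmetic surfaces}, Invent. Math. 116 (1994), 577--599.

\bibitem[Sou04]{Sou04} C. Soul\'e, \emph{Secant varieties and successive minima}, J. Algebraic Geom. 13 (2004), 323--341.

\bibitem[Tam]{Tam} H. Tamvakis, \emph{Bott--Chern forms and arithmetic intersections}, Enseign. Math. 43 (1997), 33--54.

\bibitem[Zha]{Zha} S. Zhang, \emph{Positive line bundles on arithmetic surfaces}, Ann. of Math. 136 (1992), 569--587.

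\end{thebibliography}

\end{document}
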